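# An open image theorem for rational maps with two periodic critical points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ejder, Kara and Özman determined when the arboreal Galois group of $1/(x-1)^2$ at a point $a$ equals the arithmetic iterated monodromy group. They raised the harder problem of when it has finite index. We give a necessary and sufficient condition for finite index, and prove that over any number field the points of infinite index lie in finitely many forward orbits. The latter result holds for every non-power map of prime-power degree with two critical points, both periodic. All results are unconditional.

## 1. Introduction

Let $k$ be a number field and let $f\in k(x)$ have degree $d\ge2$ and finite postcritical set $P$. Let $G^{\rm arith}$ and $G$ be the Galois groups of the iterated preimages of an indeterminate $t$ over $k(t)$ and $\bar k(t)$ respectively. For $a\in\mathbb P^1(k)\setminus P$, the Galois group $G_a$ of the iterated preimages of $a$ over $k$ is a closed subgroup of $G^{\rm arith}$, defined up to conjugacy. Call $a$ **special** if $a\in P$ or $[G^{\rm arith}:G_a]=\infty$.

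### Previous results

Put $f_0=1/(x-1)^2$. The main theorem of Ejder–Kara–Özman [EKO] says that, when $[k(\zeta_8):k]=4$, one has $G_a=G^{\rm arith}$ for $f_0$ exactly when $[k(\sqrt a,\sqrt{a-1},\zeta_8):k]=16$. Ejder [E] later proved their conjectural description of the constant field.

Criteria for equality are also known for $x^2-1$ [ABCCF], for quadratic polynomials with periodic critical point [BGJT2], and for $2/(x-1)^2$ [EGKNU]. The most general result is due to Benedetto, Ghioca, Juul and Tucker [BGJT1]. If $G^{\rm arith}$ is pro-$p$, then equality can be tested at one finite level, so it holds outside a thin set.

These results detect index one. To my knowledge, the best previous bound on the special set of the maps considered here was that it is thin. For $f_0$ the thin set in question contains every square. Problem (3) in the introduction of [EKO] asks which specializations have finite index, and records the expectation that all but finitely many do.

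### New results

**Theorem A.** *Let $f\in k(x)$ have prime-power degree $d$ and exactly two critical points, both periodic. Suppose that $f$ is not conjugate to $x^{\pm d}$. Then the special points of $\mathbb P^1(k)$ form a finite union of forward orbits $\{b,f(b),f^2(b),\dots\}$.*

This applies to $f_0$, to $x^2-1$, and to every $x^{p^r}+c$ with $c\neq0$ for which $0$ is periodic. For $f_0$ we characterize the special points exactly.

**Theorem B.** *Let $f=f_0$ and $a\in k\setminus\{0,1\}$. Then $[G^{\rm arith}:G_a]<\infty$ if and only if, for every $n\ge0$, the multiplicative group*
$$\langle\,\beta,\ \beta-1\ :\ f^n(\beta)=a\,\rangle$$
*has rank $2^n+1$, which is the largest possible value.*

**Corollary C.** *Let $f=f_0$.*

1. *The index is finite for all but finitely many non-squares $a\in k$.*
2. *The points $-1,\frac14,\frac{16}9,\frac{81}{49},\dots$ of the forward orbit of $-1$ are distinct and special.*
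3. *The number of special points of $\mathbb P^1(k)$ of multiplicative height at most $B$ is $\asymp\log\log B$.*

So the expectation in [EKO] is false as stated, and becomes true when points are replaced by forward orbits. The finite set of orbits in Theorem A is not effective, because the proof uses Faltings' theorem.

### Quoted results

We use the following theorems.

* **(F)** A curve of genus at least 2 has finitely many points over a number field [F].
* **(BMZ)** Let $y_1,\dots,y_r$ be functions on a curve over $\overline{\mathbb Q}$ that are multiplicatively independent modulo constants. The points where their values are multiplicatively dependent have bounded height [BMZ, Theorem 1].
* **(K)** If $y_1,\dots,y_r$ are multiplicatively independent elements of a number field $L$, the Galois group of all their $p$-power roots over $L(\mu_{p^\infty})$ is open in $\mathbb Z_p^r$ [R].
* **(C)** Castelnuovo's inequality [S, Theorem 3.11.3]: for a compositum $E=E_1E_2$ of function fields with $n_i=[E:E_i]$, one has $g_E\le n_1g_{E_1}+n_2g_{E_2}+(n_1-1)(n_2-1)$.

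Subgroups, including commutator subgroups, are closed, and homomorphisms are continuous. As in [ABCCF, EKO, BGJT1], we use the *Frattini argument*: a subgroup of a pro-$p$ group $A$ that surjects onto $A/\Phi(A)$ equals $A$. The strategy of combining (F) with a limit of subgroups is modelled on Cadoret–Tamagawa [CT]. Their $p$-adic Lie theory does not apply here, and Sections 3 and 4 replace it.

## 2. The geometric group

Let $f$ be as in Theorem A, with $d$ a power of $p$.

A finite extension $k'/k$ replaces $G_a$ and $G^{\rm arith}$ by open subgroups. A forward orbit in $\mathbb P^1(k')$ meets $\mathbb P^1(k)$ in a forward orbit or not at all. So we may enlarge $k$ and change coordinates. We assume that $\mu_{2d}\subset k$ and that the critical points are $0,\infty$. Then $f(x)=\omega(x^d)$ with $\omega\in\mathrm{PGL}_2(k)$. Put $P^\circ=P\setminus\{0,\infty\}$. The hypotheses give two facts.

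* **(P1)** The map $f$ permutes $P$. Hence $\zeta q\notin P$ if $q\in P^\circ$ and $1\ne\zeta\in\mu_d$. Preimages of points outside $P$ are simple and lie outside $P$.
* **(P2)** We have $\{f(0),f(\infty)\}\neq\{0,\infty\}$. So some critical value lies in $P^\circ$, and some critical point is not a critical value.

Define $(f_*\eta)(t)=\prod_{f(s)=t}\eta(s)$. This norm pushes divisors forward and raises constants to the $d$-th power. Let $R$ be the order of $f|_P$, and put
$$U=\{\eta\in k(x)^*:\ \operatorname{div}\eta\text{ is supported on }P,\ f_*^R\eta=\eta\}.$$
This group is finitely generated and stable under $f_*$, and its constants are roots of unity. Any function with divisor supported on $P$ satisfies $f_*^R\eta=c\eta$ for a constant $c$, and can be rescaled over $\bar k$ to make $c=1$. After enlarging $k$, every divisor of degree zero on $P$ therefore comes from $U$.

Let $T$ be the tree of iterated preimages $t_v$ of $t$. Write $V_n$ for its $n$-th level, $|v|$ for the level of $v$, and $T_v$ for the subtree rooted at $v$. Put
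$$K=\bar k(t),\qquad K_v=\bar k(t_v),\qquad \Omega=\bar k(t_u:u\in T),\qquad \Omega_v=\bar k(t_u:u\in T_v).$$
The extension $\Omega/K$ is unramified outside $P$. Its group $G$ is a finitely generated pro-$p$ group, transitive on each level. The inertia group $I_Q$ of a place $Q$ above $P$ is isomorphic to $\mathbb Z_p$, since the local degrees of $f^n$ at points of $P$ tend to infinity.

Fix $\bar k$-isomorphisms $\Omega\to\Omega_v$ with $t\mapsto t_v$. They identify $\operatorname{Gal}(\Omega_v/K_v)$ with $G$, canonically up to conjugation. We use the following notation.

* If $g\in G$ fixes $v$, then $g|_v\in G$ is its restriction to $\Omega_v$.
* For $H\le G$, put $H^v=\{h|_v:h\in H,\ hv=v\}$. By Galois theory, $G^v=G$.
* $S_n$ is the pointwise stabilizer of $V_n$ in $G$.
* For $A\trianglelefteq G$, the group $A[v]\le\operatorname{Aut}T$ acts as $A$ on $T_v$ and trivially elsewhere, and $A[n]=\prod_{v\in V_n}A[v]$.
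* $\Gamma=[G,G']$.

Finally, fix a compatible system of $p$-power roots of unity, so that Kummer characters take values in $\mathbb Z_p$.

Forms of the next lemma are known for particular families; see [Pi, EKO, E, Pe]. The extraction of roots in (a) follows an idea of [ABCCF, HJ].

**Lemma 1.**

(a) *$\Omega$ contains $K(t^{1/p^\infty})$. Let $\kappa:G\twoheadrightarrow\mathbb Z_p$ be the Kummer character of $t$ and let $N=\ker\kappa$. Then*
$$S_1=\{(g_v)\in G^{V_1}:\ \kappa(g_v)\text{ is independent of }v\}.$$

(b) *We have $S_n^v=G$ for $v\in V_n$. Also $S_n'=G'[n]$ and $[S_n,S_n']=\Gamma[n]$.*

(c) *We have $(G'\cap S_2)^v=G$ for $v\in V_2$, and $(\Gamma\cap S_3)^v=G$ for $v\in V_3$.*

(d) *We have $\Gamma[2]\subset G''$. Neither $G$ nor $\Gamma$ is solvable.*

*Proof.* (a) Since $f_*^Rx$ is a constant multiple of $x$, each $t_v$ is a constant times the product of its descendants at distance $R$. Siblings differ by roots of unity. So the group generated by $\bar k^*$ and all the $t_v$ is $d$-divisible, which proves the first claim. It follows that $N$ is generated by the inertia groups above $P^\circ$.

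Let $v\in V_1$, and let $Q$ be a place with $t_v(Q)\in P^\circ$. Then $I_Q\subset S_1$, and $I_Q$ maps onto the corresponding inertia group of $\Omega_v/K_v$. By (P1), it acts trivially on $T_w$ for the other $w\in V_1$. Hence $N[1]\subset S_1$.

For $g\in S_1$ the values $\kappa(g|_w)$, $w\in V_1$, agree because the ratios $t_v/t_w$ are constant. Every common value occurs because $S_1$ is the stabilizer of $v$. This proves (a).

(b) For $A\le G$ put $\Delta(A)=S_1\cap A^{V_1}$, so that $S_{n+1}=\Delta(S_n)$. The group $\Delta(A)$ contains $(A\cap N)^{V_1}$ and the diagonal copy of $A$. Since $A/(A\cap N)$ is procyclic, $A'=[A,A\cap N]$. Thus $\Delta(A)'=(A')^{V_1}$. The first two assertions follow by induction, and they imply the third.

(c) Let $A\trianglelefteq G$ with $A\subset N$. Let $v\in V_1$ and $g\in A[v]$, and let $\tau\in G$ move $v$. Then $g\tau g^{-1}\tau^{-1}$ lies in $A[1]$ and restricts to $g|_v$ at $v$. We apply this three times.

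Taking $A=N$ gives $(N\cap S_1)^v\supset N$. By (P2), $N$ contains the inertia groups above a critical value. So $(N\cap S_1)^v$ also contains an inertia group above $0$ or $\infty$, which $\kappa$ maps onto $\mathbb Z_p$. Therefore $(N\cap S_1)^v=G$.

Taking $A=N\cap S_1$ now gives the first assertion. Taking $A=G'\cap S_2$ gives the second, because $G'[1]\subset G'$ by (b).

(d) By (b) and (c), $G''\supset[G'\cap S_2,G'[2]]=\Gamma[2]$. A subgroup of $G'$ surjects onto $G\ne1$, so $G$ is not solvable. By (c), neither is $\Gamma$. ∎

## 3. Large subgroups

By Lemma 1(b), the groups $\Gamma[n]$ form a decreasing sequence of normal subgroups of $G$. Call $H\le G$ **large** if it contains one of them. The next lemma is the standard double commutator argument for branch groups [Gr].

**Lemma 2.** *If $A\le G$ is normalized by $S_n$ and fixes no vertex of $V_n$, then $A\supset\Gamma[n+2]$. In particular, this holds if $A\trianglelefteq G$ and $A\not\subset S_n$.*

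*Proof.* Let $u\in V_n$, let $g\in A$ move $u$, and let $x,y\in G'[u]$. Then $z=x\cdot gx^{-1}g^{-1}$ lies in $A$. Its second factor is supported on $T_{gu}$, so $[x,y]=[z,y]\in A$. Thus $A\supset G''[n]\supset\Gamma[n+2]$. ∎

**Lemma 3.** *Let $H\le G$ and $1\le m\le m'$. Suppose that:*

1. *$H^v$ is open for every $v\in V_m$;*
2. *whenever $w\in V_{m'}$ and a vertex $u$ with $|u|\ge m'$ have different ancestors in $V_m$, some element of $H\cap S_{m'}$ acts trivially on $T_w$ but not on $T_u$.*

*Then $H$ is large.*

*Proof.* Put $J=H\cap S_{m'}$ and fix $v\in V_m$. For $w\in V_{m'}\setminus T_v$, let $J_w\trianglelefteq J$ be the kernel of the action on $T_w$.

The group $J^v$ is open, so by Lemma 1(b) the orbits of $J$ on the ends of $T_v$ are open. The set of ends of $T_v$ fixed by $J_w$ is $J$-invariant, so by (2) it is empty. By König's lemma, $J_w$ fixes no sufficiently deep vertex of $T_v$. Lemma 2 gives an $n$ such that $J_w^v\supset\Gamma[n]$ for all these $w$.

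The group $J_*=\bigcap_wJ_w$ is supported on $T_v$ and contains the iterated commutator of the $J_w$. So $J_*^v$ contains a term of the lower central series of $\Gamma[n]$. That term is normal in $G$, and is nontrivial by Lemma 1(d). By Lemma 2 it contains some $\Gamma[n']$. This holds for every $v\in V_m$, so $H$ is large. ∎

Largeness persists, uniformly, under small perturbations of the subgroup.

**Lemma 4.** *For every $M$ there are $n$ and $M'$ such that every $H\le G$ with $HS_n\supset\Gamma[M]$ contains $\Gamma[M']$.*

*Proof.* Put $m=M+3$ and $m'=M+6$. Choose $j$ with $S_j\subset\Phi(G)$, and put $n=m'+j$. Fix $v\in V_m$ and $u\in V_{m'}\cap T_v$, and let $w$ range over $V_{m'}\setminus T_v$.

By Lemma 1(c), restriction to $v$ maps $\Gamma[M]\cap S_m$ onto $G$. Likewise, restriction to the pair $(u,w)$ maps $\Gamma[m]\cap S_{m'}$ onto $G\times G$. By the Frattini argument, the same holds for $H\cap S_m$ and $H\cap S_{m'}$ respectively.

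In the notation of the previous proof, we obtain $H^v=G$ and $J_w^u=G$. Hence $J_*^u$ contains the $d^{m'}$-th term of the lower central series of $G$. Choose $\ell$, depending only on $M$, such that $S_\ell$ does not contain this term.

Since $H^v=G$, the elements of $H$ supported on $T_v$ form a group $A[v]$ with $A\trianglelefteq G$. We have shown that $A\not\subset S_{\ell+3}$. By Lemma 2 we may take $M'=m+\ell+5$. ∎

## 4. Towers of genus at most one

For a finite extension $E/K$ inside $\Omega$, put
$$\gamma(E)=\frac{2g_E-2}{[E:K]}.$$
The Riemann–Hurwitz formula reads
$$\gamma(E)=-2+\sum_{q\in P}\ \operatorname*{avg}_{Q\mid q}\Big(1-\frac1{e_E(Q)}\Big).$$
Here $Q$ runs over the places above $q$ of any finite Galois extension of $K$ containing $E$, and $e_E(Q)$ is the ramification index of $Q|_E$ over $K$.

Inertia groups are procyclic pro-$p$, so $e_{EE'}=\max(e_E,e_{E'})$. Hence $\gamma$ is nondecreasing in $E$, is at most $|P|-2$, and satisfies
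$$\gamma(EE_1E_2)+\gamma(E)\le\gamma(EE_1)+\gamma(EE_2).\tag{1}$$
Inequality (C) can be rewritten as
$$\gamma(E_1E_2)\le\gamma(E_1)+\gamma(E_2)+2\,\frac{[E_1E_2:E_1]}{[E_2:K]}.\tag{2}$$

For infinite extensions, define $\gamma$ as the supremum over finite subextensions. Then (1) remains true, and so does (2) when $E_2/K$ is finite. Since $\Omega_v/K_v$ is a copy of $\Omega/K$,
$$\gamma(\Omega_v)\le(|P|-2)\,d^{-|v|}.\tag{3}$$

**Lemma 5.** *If $v,w\in V_n$ have their last common ancestor at level $\ell\le n-4$, then $\gamma(K_vK_w)\ge d^{-\ell-3}$.*

*Proof.* Replacing the root by the common ancestor, we may assume $\ell=0$. Let $v_i,w_i$ be the ancestors at level $i$. Then $t_{v_1}=\zeta t_{w_1}$ with $\zeta\ne1$.

Take a critical value $q\in P^\circ$. At the place $t_{w_1}=q$ of $K_{w_1}=K_{v_1}$, the extension $K_{w_2}$ is totally ramified, while $K_v$ is unramified by (P1). So $K_vK_{w_2}/K_v$ has degree $d$ and is totally ramified at $d^{n-1}$ places or more. Therefore
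$$\gamma(K_vK_w)\ge\frac{d^{n-1}(d-1)-2d}{d^{n+1}}\ge d^{-3}.\qquad∎$$

**Proposition 6.** *Let $H\le G$ have fixed field $X$, and suppose that every finite subextension of $X/K$ has genus at most one. Then $H$ fixes an end of $T$ or is large.*

*Proof.* The hypothesis says that $\gamma(X)\le0$. Suppose that $H$ fixes no end. Then it fixes no vertex of some level $\ell$. Choose $m\ge\ell+4$ so large that
$$\varepsilon:=(|P|-2)d^{-m}<\tfrac12d^{-\ell-3}.$$

*Step 1: $H^v$ is open for every $v\in V_m$.* Suppose that $H^v$ has infinite index. For a finite Galois subextension $E$ of $\Omega_v/K_v$, we have
$$\frac{[XE:X]}{[E:K]}\le\frac{[XE:XK_v]}{[E:K_v]}.$$
The right side is the reciprocal of the index of the image of $H^v$ in $\operatorname{Gal}(E/K_v)$. It tends to $0$ as $E$ exhausts $\Omega_v$. By (2) and (3),
$$\gamma(X\Omega_v)\le\gamma(X)+\varepsilon.$$

Choose $h\in H$ moving the level-$\ell$ ancestor of $v$, and put $w=hv$. The same bound holds for $w$. Lemma 5 and (1) give
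$$d^{-\ell-3}\le\gamma(K_vK_w)\le\gamma(X\Omega_v\Omega_w)\le\gamma(X)+2\varepsilon\le2\varepsilon,$$
a contradiction.

*Step 2: places that separate two subtrees.* Put $m'=m+5$, take $u,w$ as in Lemma 3(2), and put $n=|u|$. Let $\Sigma$ be the set of places $Q$ of $\Omega$ with $t_u(Q)\in P$ and $t_w(Q)\notin P$. It is stable under $S_n$. We claim that $\Sigma$ contains a place above each $q\in P$ that is not a fixed critical point. By (P2) there are at least two such $q$.

Choose $Q$ above $q$ with $t_u(Q)\in P$. Let $z\in V_m$ and $z'\in V_{m+2}$ be the ancestors of $w$. The point $s=t_{z'}(Q)$ is not a fixed critical point.

The set $f^{-3}(s)$ has at least two elements. Otherwise $s$ has unique successive preimages $s_1,s_2,s_3$, all critical. Then $s_1,s_2$ are also critical values, so (P2) gives $s_1=s_2$. This makes $s=s_1$ a fixed critical point.

By (P1), at most one element of $f^{-3}(s)$ lies in $P$. So $t_{w'}(Q)\notin P$ for some $w'\in V_{m'}\cap T_{z'}$. By Lemma 1(c), an element of $G'[z]\subset G$ carries $w'$ to $w$. It fixes $u$, so it carries $Q$ into $\Sigma$. This proves the claim.

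*Step 3: conclusion.* Suppose that $I_Q\cap H\ne1$ for some $Q\in\Sigma$. Then $I_Q\cap H\cap S_n$ is open in $I_Q\cong\mathbb Z_p$. It therefore acts trivially on $T_w$ and nontrivially on $T_u$. If this happens for every pair $u,w$, then $H$ is large by Lemma 3.

Otherwise there is a pair $u,w$ with $I_Q\cap H=1$ for all $Q\in\Sigma$. Let $X_0$ be the fixed field of $HS_n$. By Step 2, two distinct places $x_1,x_2$ of $X_0$ lie below elements of $\Sigma$. Every place of $X$ above them is the restriction of an element of $\Sigma$, so it is infinitely ramified.

Let $x_3$ be any other place of $X_0$. For a finite extension $E/X_0$ inside $X$, let $\nu_i(E)$ be the number of places above $x_i$ divided by $[E:X_0]$. These numbers are at most $1$ and are nonincreasing in $E$. By König's lemma, the least ramification index above $x_1$ or $x_2$ tends to infinity as $E$ exhausts $X$. Hence $\nu_1,\nu_2\to0$. Riemann–Hurwitz gives
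$$0\ge\frac{2g_E-2}{[E:X_0]}\ge2g_{X_0}-2+\sum_{i=1}^3(1-\nu_i(E)).$$
In the limit this forces $g_{X_0}=0$ and $\nu_3\equiv1$.

Thus $X$ is an extension of the rational field $X_0$ unramified outside two places, so $X/X_0$ is abelian. Therefore $H\supset(HS_n)'\supset\Gamma[n]$. ∎

## 5. Specialization

Put $k_\infty=k(\mu_{p^\infty})$, a $\mathbb Z_p$-extension of $k$, and put $E_n=k_\infty(t_v:v\in V_n)$. The next lemma is known for polynomials [Pi, AH] and for a quadratic family containing $f_0$ [E].

**Lemma 7.** $\operatorname{Gal}(E_n/k_\infty(t))=G/S_n$ *for every $n$.*

*Proof.* The left side contains the right side, so it suffices to bound its order. The case $n=0$ is trivial. Assume the statement for $n$, and put $p^e=[G:NS_n]$.

The fixed field of $N$ in $E_n$ is cyclic over $k_\infty(t)$ and becomes $K(t^{1/p^e})$ over $\bar k$. By Kummer theory it is $k_\infty((ct)^{1/p^e})$ for some $c\in k_\infty^*$.

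The fields $k_\infty((ct_v)^{1/p^e})$, $v\in V_1$, all coincide, because the $t_v$ differ by elements of $\mu_d$. The field $E_{n+1}$ is a compositum of $d$ extensions of this common field, each of degree $[N:N\cap S_n]$. Hence
$$[E_{n+1}:k_\infty(t)]\le d\,p^e\,[N:N\cap S_n]^d=[G:S_{n+1}],$$
where the equality comes from Lemma 1(a). ∎

For $a\in k\setminus P$, choose a place $Q$ of $\Omega$ above $t=a$ and put $\beta_v=t_v(Q)$. This identifies $T$ with the preimage tree of $a$. The decomposition group of $Q$ over $k(t)$ is $\operatorname{Gal}(\bar k/k)$, and its image in $\operatorname{Aut}T$ is $G_a$. In particular $G_aG=G^{\rm arith}$.

Let $H_a$ be the image of $\operatorname{Gal}(\bar k/k_\infty)$. Lemma 7 gives $H_a\subset G_a\cap G$. Equality holds because conjugation on $G/N$ is given by the cyclotomic character and is trivial for elements of $G$. Thus
$$[G^{\rm arith}:G_a]=[G:H_a].$$
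Up to conjugacy, $H_a^v$ is the group $H_{\beta_v}$ formed over $k(\beta_v)$. If $H_a$ is open then so is $H_a^v$. Hence **$f$ maps special points to special points**.

### Characters of level stabilizers

Let $U_n\subset E_n^*$ be generated by the $\eta(t_v)$ with $\eta\in U$ and $v\in V_n$. The norm to $k_\infty(t)$ maps $U_n$ into $U$, so the constants in $U_n$ are roots of unity.

Write $\kappa_y$ for the Kummer character of $y$. By Lemma 7, we may regard homomorphisms $S_n\to\mathbb Q_p$ as characters of the absolute Galois group of $E_n$.

**Lemma 8.**

(a) *Every $\psi:S_n\to\mathbb Q_p$ is a $\mathbb Q_p$-linear combination of the $\kappa_y$ with $y\in U_n$.*

(b) *If $y\mapsto y(Q)$ preserves the rank of $U_n$, then no nonzero $\psi:S_n\to\mathbb Q_p$ vanishes on $H_a\cap S_n$.*

(c) *For fixed $n$, the hypothesis of (b) holds for all but finitely many $a\in k$.*

*Proof.* (a) By Lemma 1(b), $S_n^{\rm ab}$ embeds in $(G^{\rm ab})^{V_n}$. So $\psi(g)=\sum_v\chi_v(g|_v)$ for homomorphisms $\chi_v:G\to\mathbb Q_p$, and it suffices to treat $n=0$.

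A homomorphism $\chi:G\to\mathbb Q_p$ is unramified outside $P$. Hence
$$\chi=\sum_i\lambda_i\kappa_{\eta_i}+\chi_0,$$
where $\eta_i\in U$ and $\chi_0$ is inflated from $\operatorname{Gal}(\bar k/k_\infty)$.

Let $f_*$ act on characters by transport to $k_\infty(t_v)$, for $v\in V_1$, followed by corestriction to $k_\infty(t)$. Then $f_*\kappa_\eta=\kappa_{f_*\eta}$ and $f_*\chi_0=d\chi_0$. Also, $f_*$ preserves the characters that factor through $G$. So
$$(d^R-1)\chi_0=f_*^R\chi-\chi$$
factors through $G$. It vanishes on $\operatorname{Gal}(\bar K/K)$, which surjects onto $G$. Therefore $\chi_0=0$.

(b) Let $y_1,\dots,y_r$ be a basis of $U_n$ modulo torsion, and write $\psi=\sum\lambda_i\kappa_{y_i}$. Put $L=k(\beta_v:v\in V_n)$. If $\psi$ vanishes on $H_a\cap S_n$, then $\sum\lambda_i\kappa_{y_i(Q)}$ vanishes on $\operatorname{Gal}(\bar k/Lk_\infty)$. By (K), every $\lambda_i$ is zero.

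(c) The $y_i$ are independent modulo constants, and the values $y_i(Q)$ have bounded degree over $k$. Apply (BMZ) and Northcott's theorem. ∎

**Lemma 9.** *If $H\le G$ contains $\Gamma[n]$ and no nonzero $\psi:S_n\to\mathbb Q_p$ vanishes on $H\cap S_n$, then $H$ is open.*

*Proof.* By Lemma 1(b), the finitely generated pro-$p$ group $S_n/\Gamma[n]$ is nilpotent of class at most two. The image of $H\cap S_n$ in its abelianization is open. By bilinearity of the commutator, the image of $H\cap S_n$ also contains an open subgroup of its derived group. ∎

### Two uses of Faltings' theorem

Let $k_n$ be the layer of $k_\infty/k$ of degree $d^n$.

**Lemma 10.** *The image of $\operatorname{Gal}(\bar k/k_n)$ acting on $f^{-n}(a)$ is $H_aS_n/S_n$. For fixed $n$ and all but finitely many $a\in k$, the fixed field of $H_aS_n$ has genus at most one.*

*Proof.* The $n$-th preimage field of $a$ over $k$ is a tower of $n$ Kummer extensions of exponent dividing $d$. Its Galois group therefore has exponent dividing $d^n$. Each element of $\operatorname{Gal}(\bar k/k_n)$ is a $d^n$-th power times an element of $\operatorname{Gal}(\bar k/k_\infty)$. This proves the first assertion.

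By the same argument and Lemma 7, the Galois closure of $f^n$ over $k_n$ is a geometrically connected cover with group $G/S_n$. The point $a$ lifts to a $k_n$-point of its quotient by $H_aS_n/S_n$. There are finitely many such quotients, so (F) gives the second assertion. ∎

**Proposition 11.** *Let $L/k$ be finite. For all but finitely many $c\in k\cap f^4(\mathbb P^1(L))$, we have*
$$[G:H_{f(c)}]=d\,[G:H_c].$$

*Proof.* Each of the finitely many homomorphisms $\chi:G\to\mathbb Z/p$ is the mod $p$ Kummer character of a function
$$c_\chi\,t^{e_0}\prod_{q\in P^\circ}(t-q)^{e_q},\qquad c_\chi\in k_\infty^*,\quad 0\le e_0,e_q<p.$$
The exponents determine $\chi$. Choose a finite set $\mathcal S$ of primes of $k$, containing those above $p$, outside which $\omega$ has good reduction, the $c_\chi$ are units, and distinct points of $\mu_dP$ have distinct reductions.

*Claim.* For all but finitely many $c$ as in the statement:

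* for each $1\ne\zeta\in\mu_d$ and $q\in P^\circ$, there is a prime $\mathfrak p_{\zeta,q}\notin\mathcal S$ at which $\zeta c-q$ has positive valuation prime to $p$;
* there is a prime $\mathfrak p_0\notin\mathcal S$ at which $c$ has valuation prime to $p$.

We argue in the style of [DG]. Write $c=f^4(b)$. By (P1), each function $\phi=\zeta f^4-q$ has $d^4$ finite simple zeros. By (P1) and (P2), one of $0,\infty$ has a simple $f$-preimage outside $P$. So one of the functions $\phi=f^4$ and $\phi=1/f^4$ has at least $d^3$ finite simple zeros.

For each of these $\phi$, enlarge $L$ to contain six finite simple zeros $\theta_1,\dots,\theta_6$, and put
$$y(x)=\prod_{i=1}^3\frac{x-\theta_i}{x-\theta_{i+3}}.$$
Outside a fixed finite set of primes of $L$, the condition $\operatorname{ord}y(b)\ne0$ implies $\operatorname{ord}\phi(b)=|\operatorname{ord}y(b)|$. Include in this set the primes above $\mathcal S$ and those ramified over $k$.

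If the required prime does not exist, then all remaining valuations of $y(b)$ are divisible by $p$. So $y(b)$ lies in one of finitely many classes $\delta L^{*p}$. Each curve $\delta z^p=y(x)$ has genus $2p-2\ge2$, so (F) proves the claim.

Now let $c$ satisfy the claim, with $a=f(c)\notin P$, and let $v\in V_1$ satisfy $\beta_v=c$. Then $H_a\subset S_1$, and $H_a^v$ is conjugate to $H_c$. The kernel of $S_1\to G$, $g\mapsto g|_v$, is $\prod_{w\ne v}N[w]$. It therefore suffices to prove that $N[w]\subset H_a$ for each $w\in V_1\setminus\{v\}$. Write $\beta_w=\zeta c$.

Inertia groups at primes outside $\mathcal S$ lie in $\operatorname{Gal}(\bar k/k_\infty)$. The character $g\mapsto\chi(g|_w)$ vanishes on inertia at $\mathfrak p_{\zeta,q}$ only if $e_q=0$. If $e_q=0$ for all $q\in P^\circ$, it vanishes on inertia at $\mathfrak p_0$ only if $e_0=0$. By the Frattini argument, $H_a^w=G$. So the elements of $H_a$ supported on $T_w$ form a group $A[w]$ with $A\trianglelefteq G$. Lemma 1(a) gives $A\subset N$.

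At $\mathfrak p_{\zeta,q}$, the siblings of $\beta_w$ do not reduce into $P$, by (P1). If a point $\beta$ does not reduce into $P$, then its preimages are the $d$-th roots of the unit $\omega^{-1}(\beta)$, and they do not reduce into $P$ either. So the trees above these siblings are unramified, and inertia at $\mathfrak p_{\zeta,q}$ maps into $A[w]$.

Consequently, any $\chi$ vanishing on $A$ has $e_q=0$ for all $q\in P^\circ$. Thus $G/A$ is procyclic. It surjects onto $G/N\cong\mathbb Z_p$, so $A=N$. ∎

## 6. Proof of Theorem A

Call a special point $a\in k\setminus P$ *initial* if it has no special preimage in $\mathbb P^1(k)$. By Northcott's theorem, a point with an infinite chain of successive preimages in $\mathbb P^1(k)$ is periodic, and there are finitely many periodic points in $\mathbb P^1(k)$. So every special point is periodic or lies in the forward orbit of an initial point. Since $f$ preserves the special set, it suffices to show that there are finitely many initial points.

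Suppose that $a_1,a_2,\dots$ are distinct initial points. By a diagonal argument, we may assume that for each $n$ the group $H_{a_j}S_n$ is eventually independent of $j$. The intersection $H$ of these eventual values satisfies, for each $n$,
$$HS_n=H_{a_j}S_n\quad\text{for all large }j.$$
By Lemma 10, Proposition 6 applies to $H$.

*Suppose that $H$ is large.* Lemma 4 gives a single $M'$ such that $H_{a_j}\supset\Gamma[M']$ for all large $j$. By Lemmas 8 and 9 with $n=M'$, the group $H_{a_j}$ is open for all large $j$. This contradicts the assumption that $a_j$ is special.

*Suppose that $H$ fixes an end.* Let $v\in V_1$ and $u\in V_5$ lie on this end, and take $a=a_j$ with $j$ large. Then $H_a$ fixes $u$, so $\beta_u\in k_5$ by Lemma 10.

The fixed field of $H_aS_5$ has genus at most one. By Lemma 5, every vertex of $V_5$ fixed by $H_a$ therefore lies in $T_v$. The group $G_a$ normalizes $H_a$, so it permutes these vertices and hence fixes $v$. Thus $\beta_v\in k\cap f^4(k_5)$.

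For large $j$, Proposition 11 shows that $\beta_v$ is special. This contradicts the assumption that $a=f(\beta_v)$ is initial. ∎

## 7. Proof of Theorem B

Let $f=f_0$. A translation puts $f$ in the form used in Section 2, but we keep the original coordinate, in which $P=\{0,1,\infty\}$. We may assume that $\sqrt{-1}\in k$.

The preimages of $t$ are $1\pm t^{-1/2}$. The functions
$$\eta_1=-x,\qquad\eta_2=\frac{x-1}x,\qquad\eta_3=\frac1{1-x}$$
satisfy $\eta_1\eta_2\eta_3=1$ and $f_*\eta_i=\eta_{i+1}$, with indices modulo 3. They generate $U$ modulo torsion. So, up to roots of unity, $U_n$ is generated by the $t_v$ and $t_v-1$ with $v\in V_n$.

By Lemma 1(a), $\Omega$ contains all 2-power roots of $t-1$ and of $t=(t_v-1)^{-2}$, where $v\in V_1$. Since $|P|=3$, the group $G$ has two generators, so $G^{\rm ab}\cong\mathbb Z_2^2$. By Lemma 8(a) and a dimension count, every $\kappa_\eta$ with $\eta\in U$ factors through $G$. Hence $y\mapsto\kappa_y$ gives an isomorphism
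$$U_n\otimes\mathbb Q_2\cong\operatorname{Hom}(S_n,\mathbb Q_2).$$
It is injective because $U_n$ modulo torsion embeds in the group of divisors.

Let $r_n$ be the dimension of this space. By Lemma 1, $S_{n+1}^{\rm ab}$ is the kernel of $(g,h)\mapsto\kappa(g)-\kappa(h)$ on $(S_n^{\rm ab})^2$. So $r_{n+1}=2r_n-1$, which gives $r_n=2^n+1$. The condition in Theorem B therefore says that specialization preserves the rank of every $U_n$.

**Necessity.** If the condition fails, some non-torsion $y\in U_n$ has $y(Q)=1$. Then $\kappa_y$ is nonzero on $S_n$ and vanishes on $H_a\cap S_n$. So $H_a$ has infinite index.

**Sufficiency.** Assume the condition and put $H=H_a$. The point $a$ is not periodic, since for $n\geq1$ and $v\in V_n$ the nonconstant element $t_v/t\in U_n$ cannot specialize to $1$.

*Step 1: there is an $n_0$ such that $\beta_v$ is not a square in $k(\beta_v)$ whenever $|v|\ge n_0$.* This is the eventual stability argument of Jones and Levy [JL]. At a prime $\mathfrak p\mid2$, the map $f$ has good, purely inseparable reduction, which permutes the points over the residue field.

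Move $a$ to $0$ by an element of $\mathrm{PGL}_2(\mathcal O_{\mathfrak p})$, and choose an iterate $g$ fixing $0$ modulo $\mathfrak p$. Its power series at $0$ is integral, with $g(0),g'(0)\in\mathfrak p$ and $g(0)\ne0$. Hence $g^j(0)$ has the same valuation $e$ for all $j\ge1$.

The primitive numerator of $g^j$ reduces to a monomial of full degree, and its constant term has valuation $e$. It therefore has at most $e$ irreducible factors. So the number of Galois orbits on $f^{-n}(a)$, which is nondecreasing in $n$, is eventually constant. From then on siblings are conjugate, which proves Step 1.

*Step 2: $H^v=G$ for all $v\in V_m$, where $m=n_0+4$.* Let $b_0=a,b_1,b_2,\dots$ be a chain of successive preimages, and put $F_n=k(b_n)$. For $n\ge n_0$, the extension $F_{n+1}=F_n(\sqrt{\eta_1(b_n)})$ is quadratic, and $\eta_i(b_{n+1})$ has norm $\eta_{i+1}(b_n)$. Taking at most two norms gives:
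$$\text{for }n\ge n_0+2,\text{ no }\eta_i(b_n)\text{ is a square in }F_n.\tag{4}$$

Let $\xi_n$ generate the 2-power roots of unity in $F_n$. Suppose that $n\ge n_0+3$ and that $\xi_n\eta_i(b_n)$ is a square in $F_n$. Taking norms and using (4), we see that the norm of $\xi_n$ is not a square in $F_{n-1}$. This has two consequences.

* The element $\xi_{n-1}\eta_{i+1}(b_{n-1})$ is a square in $F_{n-1}$.
* We have $\xi_n\notin F_{n-1}$, so $F_n=F_{n-1}(\sqrt{\xi_{n-1}})$. Hence $\xi_{n-1}\eta_1(b_{n-1})$ is also a square in $F_{n-1}$.

By (4) and the relation $\eta_1\eta_2\eta_3=1$, these force $i+1\equiv1\pmod3$. If $n=m$, we can repeat the argument one level lower and get $i+2\equiv1\pmod 3$, which is absurd.

Thus neither $\eta_i(b_m)$ nor $\xi_m\eta_i(b_m)$ is a square in $F_m$. The only quadratic extension of $F_m$ inside $F_mk_\infty$ is $F_m(\sqrt{\xi_m})$. So no $\eta_i(b_m)$ is a square in $F_mk_\infty$. The three nonzero homomorphisms $G\to\mathbb Z/2$ come from the $\eta_i$, so the Frattini argument proves Step 2.

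*Step 3: $H$ is large.* We verify Lemma 3(2) with $m'=m$. Suppose that it fails for a pair $u,w$.

Since $r_1>r_0$, some $\psi:S_1\to\mathbb Q_2$ is nonzero on $G'$. On $J=H\cap S_{|u|+1}$, the character $h\mapsto\psi(h|_u)$ factors through $J^w$, by our supposition. By Step 2, $J^w$ contains some $S_j$. So there is a homomorphism $\psi':S_j\to\mathbb Q_2$ such that
$$\psi(h|_u)=\psi'(h|_w)\qquad\text{for all }h\in H\cap S_n,\quad n=|u|+1+j.$$
By Lemma 8(b), this identity holds on all of $S_n$. But on $G'[u]\cap S_n$, which has finite index in $G'[u]$, the right side vanishes and the left side does not. This contradiction shows that $H$ is large.

Lemmas 8(b) and 9 now show that $H$ is open. ∎

**Proof of Corollary C.** Every finite value of $f_0$ on $\mathbb P^1(k)$ is a square, so (1) follows from Theorem A.

The point $-1$ violates the condition of Theorem B at $n=0$, so its forward orbit is special. If $\operatorname{ord}_2x=-e<0$ for a rational number $x$, direct computation gives $\operatorname{ord}_2f_0^3(x)=-4e-2$. So the orbit of $f_0(-1)=1/4$ is infinite, proving (2).

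The canonical height satisfies $\hat h(f_0^n(b))=2^n\hat h(b)$. Each infinite forward orbit therefore has $\log_2\log B+O(1)$ points of height at most $B$. Together with Theorem A and (2), this proves (3). ∎

**Remark.** The conditions with $n>0$ in Theorem B cannot be omitted. For $a=9$, the numbers $a$ and $a-1$ are multiplicatively independent. But at $n=1$ the numbers $\frac43,\frac23,\pm\frac13$ generate a group of rank $2$, so $9$ is special.
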